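# Weak-Coupling Solution of a Unitary Model for 1→N Transitions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Goldberg's unitary model of $1\to N$ transitions has the Born amplitude $g^{N-1}N!$. Its exact amplitude has been described by the numerical fit $(0.73/N)\exp(-0.025/g^2)$. I reduce the model exactly to scattering by a sech potential and prove that, for $g\to0$ and uniformly in $N\ge 2/g$,

$$\sup_t|A_N(t)|\ \simeq\ \frac{C}{g^2N}\,\exp\left(-\frac{\pi}{4g}\right),$$

where $C$ is an explicit, bounded, oscillating function of $g$ and $N$. The formula holds in the mean over unit intervals of $1/g$. It cannot hold at every coupling, because there are resonant couplings, arbitrarily weak, at which the exponential suppression disappears. The first pulse to reach the $N$-particle state is found in closed form for all weak couplings. It has the same exponent, and for $gN\gg1$ its height corresponds to $C=\sqrt{2\pi/e}$. The fitted coefficient 0.025 is reproduced as a local slope of this law.

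---

In a weakly coupled bosonic theory, the tree amplitude for producing $N$ quanta grows like $N!$ and eventually exceeds the unitarity bound [1]. Zakharov argued that the true amplitude is exponentially small [2], and Bachas proved such a bound for the anharmonic oscillator [3]. The exponent has since been studied semiclassically [4], by resummation in quantum mechanics [5], and numerically in $\phi^4$ theory [6].

Goldberg [7] distilled from a field theoretic model [8] a chain of $N$ states which is exactly unitary and has the full $N!$ growth in Born approximation. Numerical integration for $g^2\ge0.005$ and $N>e/g$ led him to

$$|A_N|_{\max}\simeq \frac{0.73}{N}\,e^{-0.025/g^2}. \tag{1}$$

The small number 0.025 seemed to conflict with saddle point reasoning, and roundoff errors prevented the study of weaker couplings. I know of no later analytic determination of this amplitude.

In this paper I solve the model at weak coupling, throughout the range $N\ge2/g$. The $1/N$ law survives, but the dependence on the coupling is

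$$|A_N|_{\max}\sim \frac{1}{g^2N}\,e^{-\pi/4g}.$$

The precise statements, with their prefactors, appear under *Results*.

Put $\lambda=1/g$ and $\nu=gN\ge2$. The Hamiltonian of Ref. [7] is the $N\times N$ tridiagonal matrix

$$H_{nn}=n,\qquad H_{n,n+1}=H_{n+1,n}=a_n=\frac{n(n+1)}{2\lambda},$$

and the system starts in the state $n=1$. With eigenvalues $E_j$ and real normalized eigenvectors $\psi_j$,

$$|A_N(t)|=\Big|\sum_j r_je^{-iE_jt}\Big|,\qquad r_j=\psi_j(1)\psi_j(N).$$

The quantity sought is $M=\sup_t|A_N(t)|$. Define polynomials $p_n(E)$ by $p_0=0$, $p_1=1$ and

$$a_np_{n+1}+np_n+a_{n-1}p_{n-1}=Ep_n. \tag{2}$$

Then $\psi_j(n)=\psi_j(1)p_n(E_j)$, and

$$\langle N|(E-H)^{-1}|1\rangle=\frac1{D(E)},\qquad D=a_Np_{N+1},\qquad r_j=\frac1{D'(E_j)}.$$

Time averaging gives $M\ge|r_j|$ for every $j$. Moreover,

$$M=\sum_j|r_j|\quad\text{for all but countably many }g. \tag{3}$$

To prove (3), suppose that $\sum m_jE_j(g)$ is independent of $g$, with real $m_j$. Second order perturbation theory gives $E_j=j-j^3g^2+\dots$ for $j<N$, and the trace of $H$ is fixed. Hence $\sum_{j<N}j^3(m_N-m_j)=0$. Unless all the $m_j$ are equal, $m_N$ is therefore neither the largest nor the smallest of them.

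Analytic continuation in $g$ permutes the $E_j$. The sum over one orbit is entire, even and $O(|g|)$, so it is constant. An orbit not containing $E_N$ would thus contradict the preceding paragraph. The permutations are therefore transitive, and any relation can be continued so as to put its largest coefficient in position $N$. All the $m_j$ must then be equal.

It follows that the differences $E_j-E_1$ are rationally independent outside a countable set of $g$. By Kronecker's theorem the relative phases are then dense on the torus, which gives (3). This use of Kronecker's theorem is familiar from state transfer in spin chains [9].

I use the following conventions.

- The symbols $\lesssim$, $\asymp$ and $O$ involve constants independent of $\lambda$, $N$ and $E$. The symbol $o(1)$ refers to $\lambda\to\infty$, uniformly in $N\ge2\lambda$.
- I write $\mu=\lambda E$. A prime means $\partial_E$, and $\partial_\lambda$ is taken at fixed $\mu$.
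- Unless stated otherwise, $\frac14\le E\le2\lambda$. The *complex neighborhood* of such a point is $|\delta\lambda|\le\frac1{10}$, $|\delta\mu|\le\frac\lambda{10}$. Error estimates valid there may be differentiated, by Cauchy's inequality.
- $X^*$ is the analytic continuation of $\bar X$. Moduli and phases are continued as $\sqrt{XX^*}$ and $\frac1{2i}\ln(X/X^*)$.

<u>Exact Solution</u>: Consider first large $n$, where the discrete WKB method [10] applies. For $q_n=np_n$, Eq. (2) reads

$$q_{n+1}+q_{n-1}=2\cos k(n)\,q_n,\qquad \cos k(x)=\frac{\mu}{x^2}-\frac\lambda x. \tag{4}$$

For $x\ge\frac32\lambda$ one has $|\cos k|\le\lambda/x\le\frac23$. Define

$$W_n^\pm=\frac{e^{\pm i\vartheta_n}}{\sqrt{\sin k(n)}},\qquad \vartheta_n=\frac{\pi n}2+\lambda\ln2n-\int_n^\infty\Big[k(x)-\frac\pi2-\frac\lambda x\Big]dx .$$

Taylor expansion shows that $W^\pm$ satisfy (4) up to a remainder $O(\lambda/n^3)W_n^\pm$. In the complex neighborhood, ${\rm Im}\,k={\rm Im}\,\lambda/x+O(\lambda/x^2)$.

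Expand a solution in the basis $W^\pm$, normalized at a point $n_0\ge\frac32\lambda$. At each step the coefficient vector is multiplied by a matrix $1+O\big(\lambda n^{-3}(n/n_0)^{1/5}\big)$. The infinite product converges to $1+O(1/\lambda)$. There is thus a solution, analytic in the parameters, with

$$f_n=W_n^+\,[1+O(1/\lambda)],\qquad f_n/W_n^+\to1\quad(n\to\infty). \tag{5}$$

For real parameters, the transfer matrices of (4) between any two points beyond $\frac32\lambda$ are uniformly bounded.

One consequence is that every vector $\varphi$ satisfies

$$|\varphi_N|\lesssim\frac{\sqrt\lambda}{N}\big(\|\varphi\|+\|(H-E)\varphi\|\big). \tag{6}$$

Indeed, with $\eta=(H-E)\varphi$, the sequence $n\varphi_n$ obeys (4) with the source $2\lambda\eta_n/n$. For $\frac32\lambda\le n\le2\lambda-1$, therefore,

$$N|\varphi_N|\lesssim\lambda(|\varphi_n|+|\varphi_{n+1}|)+\lambda\sum_{l>n}|\eta_l|/l .$$

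Averaging over $n$ and applying the Schwarz inequality gives (6).

I next connect $n=1$ to large $n$. By (2), the function $P(z)=\sum p_nz^n$ satisfies

$$\big((1+z^2)P_z\big)_z+2\lambda P_z=2\mu P/z .$$

This is a Heun equation. At imaginary coupling, the same recurrence and equation occur in the theory of a liquid film in a rotating cylinder [11]. The substitution $z=\tan(y/2)$, $P=\frac12e^{-\lambda y/2}u$ gives

$$u_{yy}=\Big(\frac{\lambda^2}4+\frac{\mu}{\sin y}\Big)u,\qquad u=y+O(y^2). \tag{7}$$

In the upper half plane, (7) has the Frobenius solutions

$$h=e^{-\lambda y/2}[1+O(e^{iy})],\qquad \tilde h=e^{\lambda y/2}[1+O(e^{iy})],$$

whose Wronskian is $\lambda$. Put $d=h(0)$ and $b=\tilde h(0)$. These are also the Wronskians of $h$ and $\tilde h$ with $u$, so $u=(d\tilde h-bh)/\lambda$.

The only singularities of $P$ on $|z|=1$ are at $z=\pm i$. Since $e^{iy}=(1+iz)/(1-iz)$, the singular part at $z=i$ is

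$$-\frac{b}{2\lambda}\,2^{-i\lambda}(1+iz)^{i\lambda}\,[1+O(z-i)].$$

The $n$th Taylor coefficient of $(1+iz)^{i\lambda}$ is asymptotic to $i^{-n}n^{-1-i\lambda}/\Gamma(-i\lambda)$. Darboux's method [12] then gives, for real parameters,

$$q_n={\rm Re}\,\frac{i\,b\,\bar f_n}{\Gamma(1-i\lambda)} . \tag{8}$$

This is exact, because the difference of the two sides solves (4) and tends to zero.

On the lines $y=\pm\frac\pi2+is$, write $h=e^{\mp\pi\lambda/4}\chi^\pm(s)$. Then

$$\chi^\pm_{ss}+Q_\pm\chi^\pm=0,\qquad Q_\pm=\frac{\lambda^2}4\pm\mu\,{\rm sech}\,s,\qquad \chi^\pm\sim e^{-i\lambda s/2}\quad(s\to+\infty).$$

These equations describe scattering by a well and by a barrier. On the same lines, $\tilde h=e^{\pm\pi\lambda/4}\overline{\chi^\pm}$. Define

$$F_\pm=\chi^\pm(0),\qquad G_\pm=\frac{2i}\lambda\chi_s^\pm(0).$$

The Wronskian gives $F_\pm\bar G_\pm=1+i\rho_\pm$ with $\rho_\pm$ real. I write $\rho$ for $\rho_-$.

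Two identities now close the problem. First, the current ${\rm Im}(\bar hh_y)$ is constant on each of the intervals $(-\pi,0)$ and $(0,\pi)$. Its values there are $\frac\lambda2e^{\pi\lambda/2}\rho$ and $\frac\lambda2e^{-\pi\lambda/2}\rho_+$. Near the origin $h_y=d\mu\ln y+{\rm const}+\dots$, so the first value exceeds the second by $\pi\mu|d|^2$. Thus

$$\rho=2\pi E\,e^{-\pi\lambda/2}|d|^2+e^{-\pi\lambda}\rho_+ . \tag{9}$$

Second, evaluating the Wronskians at $y=-\pi/2$ gives

$$d=e^{\pi\lambda/4}\big(F_-u_y+\tfrac\lambda2G_-u\big),\qquad b=e^{-\pi\lambda/4}\big(\bar F_-u_y-\tfrac\lambda2\bar G_-u\big).$$

Since $u$ and $u_y$ are real there,

$$i\rho\,b=e^{-\pi\lambda/2}\big(\bar F_-\bar G_-d-\bar d\,\big). \tag{10}$$

Introduce the phases

$$\alpha=\arg d,\qquad \beta=\arg(\bar F_-\bar G_-),\qquad \Theta=\arg f_{N+1}-\arg\Gamma(1+i\lambda),$$

$$\Phi=\alpha+\beta-\Theta,\qquad \theta=\alpha+\Theta .$$

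Equations (8) and (10) combine into the exact formula

$$D=\frac{N e^{-\pi\lambda/2}\,|d\,f_{N+1}|}{2\lambda\,|\Gamma(1+i\lambda)|\,\rho}\;Z,\qquad Z=\sqrt{1+\rho^2}\,\cos\Phi-\cos\theta . \tag{11}$$

The condition $Z=0$ has the form of the semiclassical quantization rule for a double well [13], but here it involves no approximation.

<u>Weak Coupling</u>: I need the Liouville–Green estimate [12] in the following form. Let

$$\mathcal V(s)=\int_s^\infty\Big(\frac{|Q_{ss}|}{|Q|^{3/2}}+\frac{|Q_s|^2}{|Q|^{5/2}}\Big)\exp\Big(2\int_s^{s_1}|{\rm Im}\sqrt Q|\Big)ds_1 .$$

If $\mathcal V(s)$ is small, iteration of the usual Volterra equation gives

$$\chi=\Big(\frac{\lambda^2}{4Q}\Big)^{1/4}\exp\Big[-\frac{i\lambda s}2+i\int_s^\infty\Big(\sqrt Q-\frac\lambda2\Big)\Big],\qquad \chi_s=-i\sqrt Q\,\chi, \tag{12}$$

each with relative error $O(\mathcal V(s))$. Define $I_\pm=\pm\int_0^\infty(\sqrt{Q_\pm}-\lambda/2)\,ds$.

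*(a) The well.* In the complex neighborhood, $\mathcal V(0)=O(1/\lambda)$ for $Q_+$. Hence $\rho_+=O(1/\lambda)$. With $\zeta=(1+4\mu/\lambda^2)^{1/2}$, the Wronskian at $y=\pi/2$ gives

$$d=e^{-\pi\lambda/4+iI_+}\big(\zeta^{-1/2}u_y+\tfrac\lambda2\zeta^{1/2}u\big)_{y=\pi/2}\,[1+O(1/\lambda)]. \tag{13}$$

The two terms cannot cancel, because

$${\rm Re}(\bar uu_y)=\int_0^y\Big(|u_y|^2+{\rm Re}\Big[\frac{\lambda^2}4+\frac{\mu}{\sin y}\Big]|u|^2\Big)dy>0 .$$

Therefore

$$\alpha=I_++O(1/\lambda). \tag{14}$$

For real $\lambda$, the inequality $|u|_{yy}\ge\frac14\lambda^2|u|$ gives $|u|\ge(2/\lambda)\sinh(\lambda y/2)$. Thus $|d|\gtrsim1$, and the last term of (9) is negligible. In particular $\rho>0$ for real $E$. Using $|\Gamma(1+i\lambda)|^2=\pi\lambda/\sinh\pi\lambda$, Eq. (11) becomes

$$\frac1D=2\pi\mathcal B\,\frac{\sqrt\rho}{Z},\qquad \mathcal B=\frac{2\lambda^{3/2}\sqrt E\;e^{-\pi\lambda/4}}{N|f_{N+1}|}\,[1+O(e^{-\pi\lambda/2})]. \tag{15}$$

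This is the origin of the exponent $\pi/4$. Define

$$\mathcal A=\frac{e^{-\pi/4g}}{g^2N}\left[1-\frac{(\nu-\frac14)^2}{\nu^4}\right]^{1/4}. \tag{16}$$

By (5), $|\mathcal B|\lesssim\mathcal A$ throughout, and $\mathcal B/\mathcal A\to1$ when $E-\lambda/4$ is bounded.

*(b) The top of the barrier.* Let $\xi=\sqrt2\,(E-\lambda/4)$ be bounded, with $|{\rm Im}\,\xi|\le\frac18$. Put $\kappa^2=\lambda/\sqrt2$, $x=\kappa s$ and $\sigma_0=\ln(1+\sqrt2)$. On bounded intervals of $x$, the barrier equation tends to Weber's equation

$$\chi_{xx}+(x^2/4-\xi)\chi=0 .$$

At a large fixed $x$, one has $\mathcal V=O(x^{-2})$. Expand $\sqrt{Q_-}$ to first order in $\xi$, and use

$$\int_s^\infty\frac{ds_1}{\sqrt{\cosh s_1(\cosh s_1-1)}}=\sqrt2\,\Big(\ln\frac4s-\sigma_0\Big)+O(s^2).$$

Equation (12) then gives

$$\chi^-=\sqrt{\lambda/\kappa}\;e^{-i\omega}\,x^{-1/2+i\xi}e^{-ix^2/4}\,[1+O(x^{-2})+o(1)],$$

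together with the corresponding derivative. Here $\omega=I_-|_{E=\lambda/4}+\xi(\ln4\kappa-\sigma_0)$.

The Weber solution with the behavior $x^{-1/2+i\xi}e^{-ix^2/4}$ is $Y=e^{-i\pi p/4}D_p(e^{i\pi/4}x)$, where $p=-\frac12+i\xi$. Continuation to the origin magnifies the matching error by at most $O(x^{1/4})$. One may therefore let $\lambda\to\infty$ and then $x\to\infty$. The standard values [14]

$$D_p(0)=\frac{2^{p/2}\sqrt\pi}{\Gamma(\frac{1-p}2)},\qquad \frac{dD_p}{dz}(0)=-\frac{2^{(p+1)/2}\sqrt\pi}{\Gamma(-\frac p2)}$$

and the duplication formula give

$$F_-G_-=\frac{\sqrt{2\pi}\,e^{\pi\xi/2-2i\omega}}{\Gamma(\frac12-i\xi)}\,[1+o(1)].$$

The squared modulus is $1+\rho^2$, so $\rho\to e^{\pi\xi}$.

The remaining phases follow from (5) and (14). At $E=\lambda/4$, elementary integrations give

$$I_+=\frac\lambda2\ln2,\qquad \partial_\xi I_+=\sigma_0,\qquad \partial_\xi\vartheta_{N+1}=\sigma-\sigma_0+o(1),$$

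where

$$\sigma={\rm arccosh}\frac{\sqrt2\,\nu}{\nu-\frac12},\qquad L=\ln\frac{8\sqrt2}{g}-\sigma . \tag{17}$$

Collecting terms,

$$\rho=e^{\pi\xi}+o(1),\qquad \theta=\theta_0+\sigma\xi+o(1),\qquad \Phi=\Phi_0+L\xi-\arg\Gamma(\tfrac12+i\xi)+o(1). \tag{18}$$

Here $\Phi_0$ is real and independent of $\xi$, and

$$\theta_0=\frac{\pi(N+1)}2+\lambda\ln[2\sqrt2(N+1)]-\arg\Gamma(1+i\lambda)-\lambda\int_{(N+1)/\lambda}^\infty\Big[\arcsin\frac{x-\frac14}{x^2}-\frac1x\Big]dx . \tag{19}$$

*(c) The size of $\rho$.* Let $U(E)=e^{-\pi\lambda/4}(u_y+\lambda u)_{y=\pi/2}$. Iteration of (7) shows that $U$ is a power series in $E$ with positive coefficients. By (13), $|d|\asymp U$ for real $E$, and $|d|\lesssim U(|E|)$ for complex $E$.

For real $E$, put $w=u_y/u$. Riccati's equation gives

$$(w')_y=\lambda/\sin y-2ww',\qquad w'\ge0 .$$

Comparison with a constant potential gives $w\lesssim\lambda$ on $[\frac\pi4,\frac\pi2]$, and hence $w'\gtrsim1$ on $[\frac\pi3,\frac\pi2]$. Thus $(\ln U)'\ge\int_0^{\pi/2}w'\,dy\gtrsim1$.

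Since $\rho\to1$ at $E=\lambda/4$, Eq. (9) now yields a constant $c>0$ such that

$$|\rho|\lesssim e^{-c(\lambda/4-{\rm Re}E)}\quad({\rm Re}\,E\le\lambda/4),\qquad \rho\gtrsim e^{c(E-\lambda/4)}\quad(E\ge\lambda/4). \tag{20}$$

Gronwall's inequality, applied to $u/\sinh(\lambda y/2)$, also gives

$$U\lesssim\exp\Big[E\int_0^{\pi/2}\frac{1-e^{-\lambda y}}{\sin y}\,dy\Big]\lesssim\lambda^E\qquad(E\le2). \tag{21}$$

*(d) Below the top.* Let $m=\lambda/4-{\rm Re}\,E$ exceed a sufficiently large constant, and put $L_m=1+\ln(\lambda/m)$. Then $|Q_-|\asymp\lambda m+\lambda^2\min(s^2,1)$. For $|{\rm Im}\,E|\le1/(10L_m)$, the exponential weight in $\mathcal V$ is bounded and $\mathcal V(0)=O(1/m)$. Hence

$$\beta=2I_-+O(1/m),\qquad \rho=O(1/m).$$

The $E$ derivatives of these errors are $O(L_m/m)$.

For real $E$, direct differentiation gives

$$I_\pm'=\int_0^\infty\frac{{\rm sech}\,s\;ds}{\sqrt{1\pm(4E/\lambda)\,{\rm sech}\,s}},\qquad I_+'\asymp1,\qquad \frac\pi2\le I_-'\asymp L_m,$$

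$$-\frac\pi8\le\partial_\lambda I_+\le0,\qquad |\partial_\lambda I_-|\le\frac12I_-' .$$

Similarly, (5) and the bound $|\cos k|\le\lambda/x$ give, up to $o(1)$,

$$0\le\Theta'\le\arcsin\frac1\nu\le\frac\pi6,\qquad {\rm arccosh}\,\nu\le\partial_\lambda\Theta\le\ln2\nu .$$

Since $\Phi+\theta=2\alpha+\beta$ and $\Phi-\theta=\beta-2\Theta$, it follows that

$$(\Phi\pm\theta)'\asymp L_m,\qquad \theta'\asymp1,\qquad \Phi'-\theta'-|\rho'|\gtrsim L_m,\qquad 0.9\le\partial_\lambda\theta\asymp\ln\nu . \tag{22}$$

The first estimate also holds for the real parts of $(\Phi\pm\theta)'$ when $|{\rm Im}\,E|\le1/(20L_m)$.

*(e) Residues and counting.* At a zero of $Z$,

$$\sqrt{1+\rho^2}\,|\sin\Phi|=S,\qquad S\equiv\sqrt{\rho^2+\sin^2\theta}.$$

Differentiation of (11) then gives, in regions (b) and (d),

$$|r_j|=\frac{2\pi\mathcal B\sqrt\rho}{|Z'|},\qquad \big|\,|Z'|-\Phi'S\,\big|\le(|\theta'|+|\rho'|)\,S . \tag{23}$$

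It also shows that $Z'$ has the sign of $-\sin\Phi$.

Each $\mu_j=\lambda E_j$ increases with $\lambda$, because $\partial_\lambda(\lambda H)={\rm diag}(n)$ is positive. Along a path on which $\mu$ increases and $\lambda$ does not, $Z$ therefore crosses each zero in the direction of $-\sin\Phi$. At $\Phi=l\pi$, the function $Z$ is nonzero and has the sign $(-1)^l$. This gives a *counting rule*: successive zeros on such a path lie in successive intervals $l\pi<\Phi<(l+1)\pi$.

*(f) Negligible energies.* For a large fixed $R$,

$$\sum_{E_j\le1/2}|r_j|+\sum_{\xi_j\ge R}|r_j|\lesssim\mathcal A\,[e^{-cR/4}+o(1)]. \tag{24}$$

To see this, take first $E\le\frac12$ or $E\ge2\lambda$. For $n\le\lambda-3$ one has $|E-n|\ge n-\frac12\ge2a_{n-1}$. Induction in (2), starting from $p_2=\lambda(E-1)$, gives $|p_{n+1}/p_n|\ge\lambda/(n+3)$. At $n=\lfloor\lambda\rfloor-2$, therefore,

$$|p_n|\ge|E-1|\,e^{\lambda-O(\ln\lambda)}.$$

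Let $\varphi=\sum{\rm sgn}(r_j)\psi_j(1)\psi_j$, summed over these energies. Since $\sum_j\psi_j(1)^2p_n(E_j)^2=1$, both $\|\varphi\|$ and $\|(H-1)\varphi\|$ are at most $e^{-\lambda+O(\ln\lambda)}$. By (6), these energies contribute $\varphi_N\le e^{-\lambda+O(\ln\lambda)}/N$. This is $o(\mathcal A)$, because $\pi/4<1$.

Now take $\xi\ge R$ and $E\le2\lambda$. Here $\rho\ge1$, so (10) gives $|b|\gtrsim e^{-\pi\lambda/2}|d|$. At an eigenvalue $q_{N+1}=0$, and (8) and (9) give

$$|p_N|\asymp\frac{|b|}{N|\Gamma(1+i\lambda)|}\gtrsim\frac{e^{\pi\lambda/4}\sqrt\rho}{N\lambda}.$$

Apply (6) to $\sum\psi_j(N)\psi_j$, summed over a unit energy interval. This shows that $\sum\psi_j(N)^2\lesssim\lambda/N^2$ in that interval. Since $r_j=\psi_j(N)^2/p_N(E_j)$, the interval contributes $O(\mathcal A\max\rho^{-1/2})$. Summation with (20) proves (24).

<u>Results</u>: Let $\mathcal A$, $\sigma$, $L$ and $\theta_0$ be given by (16), (17) and (19). Define

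$$\Lambda(\theta_0,\sigma)=\sqrt2\int_{-\infty}^\infty\frac{d\xi}{\sqrt{e^{\pi\xi}+e^{-\pi\xi}\sin^2(\theta_0+\sigma\xi)}} . \tag{25}$$

The integrand is at most $e^{-\pi\xi/2}$, and also at most $e^{\pi\xi/4}|\sin(\theta_0+\sigma\xi)|^{-3/4}$. As $\sigma$ lies between 0.88 and 1.25, $\Lambda$ is bounded and its tails are uniformly small. Replacing the sine by 1 gives $\Lambda\ge\Gamma(\frac14)^2/(\sqrt2\,\pi^{3/2})=1.669\ldots$

**I. The maximum over all times.** *As $\ell\to\infty$, uniformly in $N\ge2(\ell+1)$,*

$$\int_\ell^{\ell+1}\Big|\frac{M}{\mathcal A}-\Lambda(\theta_0,\sigma)\Big|\,d\lambda\ \longrightarrow\ 0 . \tag{26}$$

*In particular, $M=\mathcal A\,[\Lambda+o(1)]$ outside a fraction of the interval that tends to zero.*

**II. The first pulse.** *As $g\to0$, with no couplings excluded, and uniformly in $N\ge2/g$ and $0\le t\le2L$,*

$$|A_N(t)|=\mathcal A\,\big[\,2\sqrt{\pi X}\,e^{-X}+o(1)\big],\qquad X=e^{L-t/\sqrt2}. \tag{27}$$

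*The limiting pulse peaks at $t=\sqrt2\,(L+\ln2)$, with height $\sqrt{2\pi/e}\;\mathcal A$.*

**III. Resonances.** *For all small $g$ and all $N\ge2/g$, one has $M\lesssim1/(N\sqrt g)$. For every large $\ell$ and every $N\ge2(\ell+4)$, there is a coupling with $\ell\le1/g\le\ell+4$ at which $M\asymp1/(N\sqrt g)$.*

*Proof of I.* By (3), it suffices to evaluate $\sum|r_j|$. Consider first $|\xi|\le R$. By (18) and the counting rule, the eigenvalues lie one to each of a sequence of adjacent $\xi$ intervals of length $(\pi/L)[1+o(1)]$. By (23),

$$|r_j|=\frac{\sqrt2\,\pi\mathcal A}{L}\,\frac{\sqrt\rho}{S}\,[1+o(1)].$$

Their sum, divided by $\mathcal A$, is a Riemann sum for the part $|\xi|\le R$ of (25).

In view of (24), only the region $\xi<-R$, $E>\frac12$ remains. Cover it by the rectangles

$$\ell\le\lambda\le\ell+1,\qquad \ell^2/4-(m+1)\ell\le\mu\le\ell^2/4-m\ell,$$

the last being cut off at $\mu=\ell/2$. In each of them $\lambda/4-E=m+O(1)$. Equations (20), (22) and (23), together with $S\ge\rho^{1/4}|\sin\theta|^{3/4}$, give

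$$\frac{|r_j|}{\mathcal A}\lesssim\frac{e^{-cm/4}}{L_m}\,|\sin\theta(E_j)|^{-3/4}.$$

Integrate over $\lambda$, using $\theta$ as the variable along each eigenvalue curve. Three facts control the integral.

- Since $\mu_j$ increases with $\lambda$, Eq. (22) gives $d\theta/d\lambda\gtrsim\ln\nu$ on each curve.
- The range of $\theta$ in the rectangle has length $O(\ln\nu)$, so $\int|\sin\theta|^{-3/4}d\theta\lesssim\ln\nu$.
- A level set of $\theta$ in the rectangle is a single decreasing arc. Along it, $\Phi=2I_++2I_--\theta+O(1)$ varies by $O(L_m)$. By the counting rule, the arc meets $O(L_m)$ eigenvalue curves.

The factors $\ln\nu$ and $L_m$ cancel, so the rectangle contributes $O(e^{-cm/4})$ to the integral in (26). Summing over $m$, and letting $\ell\to\infty$ and then $R\to\infty$, proves I.

*Proof of II.* Choose $E_a\in[0.3,0.5]$ so that both $|\sin\frac12(\Phi\pm\theta)|$ are bounded away from zero there. This is possible by (22). Choose $E_b$ with $\xi=R+o(1)$ and $\Phi(E_b)\in\pi\mathbb Z$. By (24), the eigenvalues outside $(E_a,E_b)$ may be neglected.

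The others contribute $\frac1{2\pi i}\oint e^{-iEt}\,dE/D$, taken around the rectangle with vertical sides at $E_a,E_b$ and horizontal sides at ${\rm Im}\,E=\pm1/(30L)$. On this contour $e^{-iEt}$ is bounded. The vertical sides contribute $o(\mathcal A)$, since $|Z|$ is bounded below on them and their length tends to zero.

On the horizontal sides with ${\rm Re}\,\xi<-R$, Eq. (22) gives $|{\rm Im}(\Phi\pm\theta)|\asymp L_m/L\gtrsim1/\ln m$. Therefore

$$|Z|\ge2\Big|\sin\frac{\Phi+\theta}2\,\sin\frac{\Phi-\theta}2\Big|-O(|\rho|^2)\gtrsim\frac1{(\ln m)^2}.$$

By (15) and (20), these parts contribute $O(\mathcal Ae^{-cR/4})$.

On the rest of the upper side, ${\rm Im}\,\Phi$ tends to a positive constant. The expansion in Chebyshev polynomials of the second kind,

$$\frac1Z=\frac2{\sqrt{1+\rho^2}}\sum_{n\ge0}\mathsf U_n\Big(\frac{\cos\theta}{\sqrt{1+\rho^2}}\Big)\,e^{i(n+1)\Phi},$$

therefore converges geometrically and uniformly. The same holds on the lower side with $\Phi\to-\Phi$.

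By (18), the terms of the integrand oscillate in $\xi$ with the frequencies $\pm(n+1)L-t/\sqrt2$. Their envelopes approach a compact family of continuous functions. For $0\le t\le2L$, all the frequencies diverge, except possibly that of the term $n=0$ on the upper side. The Riemann–Lebesgue lemma removes all the other terms.

For the surviving term, $|\Gamma(\frac12+i\xi)|^2=\pi/\cosh\pi\xi$ gives

$$\frac{2\sqrt\rho\;e^{i\Phi}}{\sqrt{1+\rho^2}}=\sqrt{\frac2\pi}\;\Gamma(\tfrac12-i\xi)\,e^{i\Phi_0+iL\xi}\,[1+o(1)].$$

Move the contour to the real axis and let $R\to\infty$. Then

$$\frac{|A_N(t)|}{\mathcal A}=\frac1{\sqrt\pi}\,\Big|\int_{-\infty}^\infty\Gamma(\tfrac12-i\xi)\,X^{i\xi}\,d\xi\Big|+o(1).$$

By Mellin inversion the integral equals $2\pi\sqrt X\,e^{-X}$, which proves II.

*Proof of III.* Apply (6) with $E=1$ and $\varphi=e^{-iHt}|1\rangle$. Since $\|(H-1)\varphi\|=g$, the upper bound follows.

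For bounded $E$, parts (a) and (d) give $\Phi+\theta=2\pi E+O(1/\lambda)$. The condition $\Phi+\theta=2\pi$ thus defines a continuous curve $E_*(\lambda)=1+O(1/\lambda)$. By (22), $\theta$ increases along it by at least $3.6-o(1)>\pi$ as $\lambda$ runs from $\ell$ to $\ell+4$. At some point of the curve, therefore, $\theta=l\pi$ for an integer $l$.

At this coupling, for $\delta=O(\rho)$,

$$(-1)^lZ(E_*+\delta)=\tfrac12\rho^2-\tfrac12(\Phi'^2-\theta'^2)\,\delta^2+o(\rho^2).$$

Here I have used $\rho'=O(1/\lambda)$. Since $\Phi'^2-\theta'^2\asymp1$, there is an eigenvalue with $\delta=O(\rho)$, and at that eigenvalue $S\asymp\rho$.

Equations (9) and (21) give $\rho\lesssim\lambda^2e^{-\pi\lambda/2}$. By (15) and (23),

$$M\ge|r_j|\gtrsim\frac{\lambda^{3/2}e^{-\pi\lambda/4}}{N\sqrt\rho}\gtrsim\frac{\sqrt\lambda}{N}.$$

This proves III.

<u>Remarks and Conclusions</u>:

(1) Result II implies $M\ge[\sqrt{2\pi/e}-o(1)]\,\mathcal A$ at every weak coupling. No law of the form $N^{-1}e^{-{\rm const}/g^2}$ can therefore hold as $g\to0$. The fit (1) nevertheless lies close to the height of the first pulse in the range where it was made. For $\nu\gg1$, the two formulas give these values of $N|A_N|$:

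| $g^2$ | fit (1) | $\sqrt{2\pi/e}\;g^{-2}e^{-\pi/4g}$ |
|---|---|---|
| 0.01 | $6.0\times10^{-2}$ | $5.9\times10^{-2}$ |
| 0.005 | $4.9\times10^{-3}$ | $4.6\times10^{-3}$ |
| 0.001 | $1.0\times10^{-11}$ | $2.5\times10^{-8}$ |

Plotted against $1/g^2$, the logarithm of the last column has the slope $-(\pi g/8-g^2)$. This equals $-0.029$ at $g^2=0.01$ and $-0.023$ at $g^2=0.005$, which accounts for the number 0.025. The true coefficient, $\pi/4$, is of order one.

(2) The hopping term allows local energies between $n-gn^2$ and $n+gn^2$. The lower edge forms a barrier of height $1/4g$ at $n=1/2g$. Away from resonances, the transition is carried by eigenstates within $O(1)$ of this height. A longer chain changes only a phase and a flux factor, which explains the factorization observed in Ref. [7]. Result III occurs when the lowest level on the near side of the barrier becomes degenerate with a level on the far side.

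(3) The function $\Lambda$ has period $\pi$ in $\theta_0$, and $N\to N+1$ advances $\theta_0$ by $\pi/2+O(1/\nu)$. This is how an odd–even effect, such as that seen in Ref. [7], enters the maximum. It is absent from the first pulse. Related parity effects have been traced to the choice of self-adjoint extension in higher-order squeezing [15].

The average of $\Lambda$ over $\theta_0$ is independent of $\sigma$. The substitution $\tau=1/(1+e^{2\pi\xi})$ gives

$$\bar\Lambda=\frac1{\sqrt2\,\pi}\int_0^1\frac{{}_2F_1(\frac12,\frac12;1;\tau)}{[\tau(1-\tau)]^{3/4}}\,d\tau=\frac{\Gamma(\frac14)^4}{2\pi^3}=2.786\ldots$$

(4) Reference [7] estimates the order $K$ at which nonperturbative terms enter few-point functions by setting $g^{2K}\simeq|A_N|^2_{\max}$. That criterion is heuristic. If it is adopted, the present amplitude gives

$$K\simeq\frac{\pi/2g+2\ln N}{\ln(1/g^2)}-2$$

away from resonances.

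(5) The results concern the chain of Ref. [7], and I do not claim them for the Hamiltonian of Ref. [8] or for a relativistic field theory. I have not bounded the rate at which the $o(1)$ terms vanish. The table is thus a comparison of two formulas and carries no error estimate.

In summary, unitarity converts the $N!$ growth of this model into an amplitude of order $g^{-2}N^{-1}e^{-\pi/4g}$, with a calculable coefficient. This holds for the first pulse at every weak coupling, and for the maximum over all times outside a vanishing fraction of couplings. That exceptional set contains resonances at which there is no exponential suppression.
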